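\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\TV}{\mathrm{TV}}

\title{The Threshold for Output-Sensitive\\ Range Majorities and Minorities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\tau$-majority of a range in a string of length $n$ is a symbol that fills more than a fraction $\tau$ of the range, and a $\tau$-minority is any other symbol that occurs there. Belazzougui, Gagie, Munro, Navarro and Nekrich find all the $\tau$-majorities, or one $\tau$-minority, in linear space and $O(1/\tau)$ time. They asked whether $\occ$ majorities can be reported in $O(1+\occ)$ time, and a minority in $O(1)$ time. We show that the answer to both questions changes at $1/\tau\approx\sqrt{\lg n}$. For $1/\tau=O(\sqrt{\lg n/\lg\lg n})$, a linear-space Las Vegas structure achieves both bounds in expectation. For $1/\tau=\omega(\sqrt{\lg n})$, up to $n^{1/3}$, neither is achievable in $n2^{o(\sqrt{\lg n})}$ words, even with bounded error, fixed $\tau$ and a one-bit answer. This cell-probe lower bound is unconditional, and for near-linear space it reaches $\Omega(\lg n/\lg\lg n)$ at $1/\tau=\lg^{2+\epsilon}n$. For arbitrary $\tau$, given with the query, our linear-space structure takes expected time $O(1+\occ+(1/\tau)/\lg^{1/2-\epsilon}n)$.
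\end{abstract}

\section{Introduction}\label{sec:intro}

Fewer than $1/\tau$ symbols can each fill more than a fraction $\tau$ of a string. Since the work of Misra and Gries~\cite{MG82}, the usual way to find these $\tau$-majorities has been to collect $O(1/\tau)$ candidates and test them one at a time. The cost is then the same whether all the candidates pass or none does.

Karpinski and Nekrich~\cite{KN08} posed the problem for query ranges of a preprocessed string $S[1..n]$. Durocher et al.~\cite{DHMNS13} answered queries in $O(1/\tau)$ time with $O(n\lg(1/\tau))$ words, for $\tau$ fixed in advance. Chan et al.~\cite{CDSW15} introduced the complementary query, which asks for one $\tau$-minority: a symbol that occurs in the range and is not a $\tau$-majority. They answered it in $O(1/\tau)$ time and linear space. Belazzougui et al.~\cite{BGMNN} then obtained $O(1/\tau)$ time for both queries in linear, and even compressed, space, with $\tau$ chosen at query time.

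That time is optimal when there are $\Theta(1/\tau)$ symbols to report, but a range may have few majorities, and a minority query never returns more than one symbol. The first two open problems of Belazzougui et al.\ ask whether the $\occ$ majorities can be reported in $O(1+\occ)$ time, and whether a minority can be found in $O(1)$ time or a lower bound proved. They also ask whether fixing $\tau$ helps.

Gawrychowski and Nicholson~\cite{GN17} gave evidence against output-sensitive majority queries, by a reduction from the set intersection conjecture (see~\cite{PR14}). That conjecture is unproved, and related conjectures have recently been refuted~\cite{AV26,Smi26}. The closest unconditional result is by Greve et al.~\cite{GJLT10}, who showed that range mode queries need $\Omega(\lg n/\lg(sw/n))$ probes to $s$ cells of $w$ bits. Their hard instances have polynomially large alphabets, so they do not tell us what happens for moderate values of $1/\tau$.

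\begin{table}[t]
\centering\small
\begin{tabular}{l|ccc}
source & space in words & time & $\tau$ is\\ \hline\\[-2ex]
\cite{DHMNS13} (majority) & $O(n\lg k)$ & $O(k)$ & fixed\\[.5ex]
\cite{CDSW15} (minority) & $O(n)$ & $O(k)$ & variable\\[.5ex]
\cite{BGMNN} & $O(n)$, compressed & $O(k)$ & variable\\[.5ex] \hline\\[-2ex]
Theorems~\ref{thm:linear}, \ref{thm:min}; $k=O(g)$ & $O(n)$ & $O(1+\occ)$ & variable\\[.5ex]
Theorems~\ref{thm:linear}, \ref{thm:min} & $O(n)$ & $O(1+\occ+k/\lg^{1/2-\epsilon}n)$ & variable\\[.5ex]
Theorems~\ref{thm:large}, \ref{thm:min} & $O(n\lg\lg n)$ & $O(1+\occ+k/g)$ & variable\\[.5ex] \hline\\[-2ex]
Theorem~\ref{thm:lower} & $n\lg^{O(1)}n$ & $\Omega\bigl(\min\bigl\{(k/\sqrt{\lg n})^{2/3},\frac{\lg n}{(\lg\lg n)^2}\bigr\}\bigr)$ & fixed\\[1ex]
Theorem~\ref{thm:lower}; $k\ge\lg^{2+\epsilon}n$ & $n\lg^{O(1)}n$ & $\Omega(\lg n/\lg\lg n)$ & fixed
\end{tabular}
\caption{Bounds for range majority and minority, with $k=1/\tau$ and $g=\Theta(\sqrt{\lg n/\lg\lg n})$. For minorities, $\occ\le1$. The new upper bounds are expected times. The lower bounds are for integers $k\le n^{1/3}$.}
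\label{tab:results}
\end{table}

In this paper we determine, to within a factor $O(\sqrt{\lg\lg n})$, how large $1/\tau$ can be if queries are to take $O(1+\occ)$ expected time in linear space. Table~\ref{tab:results} lists our bounds. The main results, each of which holds for both queries, are these:
\begin{enumerate}
\item For $1/\tau=O(\sqrt{\lg n/\lg\lg n})$, linear space suffices for $O(1+\occ)$ expected time.
\item For $1/\tau=\omega(\sqrt{\lg n})$, up to $n^{1/3}$, constant time requires $n2^{\Omega(\sqrt{\lg n})}$ words, even just to decide whether a majority or a minority exists.
\item For every $\tau$ and every constant $\epsilon>0$, linear space suffices for $O(1+\occ+(1/\tau)/\lg^{1/2-\epsilon}n)$ expected time.
\end{enumerate}
The lower bound holds for fixed $\tau$ and the upper bounds for variable $\tau$. Hence fixing $\tau$ moves the threshold by at most the same small factor.

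The square root has the following explanation. To test $k$ candidates we must compare $k$ differences of prefix counts with a number. We can read the lowest $b$ bits of all the counts in $kb/\lg n$ probes. The higher bits need to be stored only once every $2^b$ positions, so we can afford about $2^b$ different selections from them. A probe that names one selection can then request the decisive bits of nearly $b$ candidates, which gives about $k/b$ probes. The two costs meet at $b=\sqrt{\lg n}$.

In Section~\ref{sec:lower} we prove the lower bound. Its core is a communication problem that extends lopsided set disjointness from bits to $b$-bit integers. We show that the database holder must then send $b$ times as much, and it is this factor that brings the threshold down from $\lg n$ to $\sqrt{\lg n}$. In Section~\ref{sec:small} we show how to test $\Theta(\sqrt{\lg n/\lg\lg n})$ candidates together in constant expected time, which solves both problems on small alphabets. In Section~\ref{sec:large} we extend the solution for majorities to all alphabets and all $\tau$, and in Section~\ref{sec:min} we do the same for minorities.

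\section{Preliminaries}\label{sec:prelim}

The string $S[1..n]$ is over $[1..\sigma]$, with $\sigma\le n$, and $H$ is its zero-order empirical entropy. We write $L=\lceil\lg n\rceil$ and assume that $n$ is sufficiently large. Words have $w=\Theta(L)$ bits, with $w\ge L$. For a query $(i,j,\tau)$ with $0<\tau<1$, we put $m=j-i+1$ and $\theta=\lfloor\tau m\rfloor$. A symbol is a $\tau$-majority exactly when it occurs more than $\theta$ times in $S[i..j]$.

\subsection{Models}

Our upper bounds are for the word RAM. The stored structures are deterministic, and queries may draw random words. Answers are always correct, and the expected time bounds hold for every query. We do not optimize construction time.

Our lower bounds are for the cell-probe model. A structure has $s\ge n$ cells, and a query makes at most $t\ge1$ probes and is correct with probability at least $2/3$. Preprocessing and queries may share random bits. This also covers Las Vegas structures, which we can stop after three times their expected number of probes. We write $\rho=\lg(sw/n)$, so $\rho\ge\lg L$.

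\subsection{Packed vectors, monotone sequences and range minima}\label{sec:tools}

A \emph{packed vector} has $O(L)$ bits, divided into equal fields of $o(L)$ bits. Any fixed function can be applied field by field to $O(1)$ packed vectors in $O(1)$ time, giving another packed vector, even if the function takes an extra parameter of $o(L)$ bits. To do so we cut the input into $O(1)$ pieces of at most $L/2$ bits and look them up in a table of $O(\sqrt n)$ words. Tables also let us list the 1s of a word in constant time each.

A monotone sequence of $N$ integers in $[0..U]$ can be stored in $O(N\lg(2+U/N))=O(N+U)$ bits with constant-time access~\cite{Eli74,Mun96}. An array of length $N$ can be encoded in $O(N)$ bits so that the position of the leftmost minimum of any range is found in constant time, without the array~\cite{FH11}. All instances of these structures share $o(n)$ words of tables.

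We also use the test of Belazzougui et al.~\cite{BGMNN}, in uncompressed form.

\begin{lemma}\label{lem:test}
We can store $S$ in $O(n)$ words so that, given the leftmost or the rightmost occurrence of a symbol in $S[i..j]$, we can decide in $O(1)$ time whether it occurs there more than $\theta$ times.
\end{lemma}
\begin{proof}
Store the sorted list of occurrences of each symbol, and the index of each position in its list. From a leftmost occurrence, move $\theta$ entries forward and check that this entry exists and is at most $j$. The other case is symmetric.
\end{proof}

\section{Lower Bounds for Range Majority and Minority}\label{sec:lower}

We use asymmetric communication complexity~\cite{MNSW98} and simulate many queries in parallel, as P\u{a}tra\c{s}cu and Thorup~\cite{PT06} do. Protocols have public coins, and the answer is part of the transcript.

\subsection{Lopsided dominance}

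In the problem $\Dom(N,B,b)$, Bob has $N$ blocks of $B$ integers, $x_{q,a}\in[0..2^b-1]$ for $q\in[1..N]$ and $a\in[1..B]$. For each block $q$, Alice has an index $a_q\in[1..B]$ and a bound $y_q\in[0..2^b-1]$. Block $q$ is \emph{violated} if $x_{q,a_q}>y_q$. The players must decide whether any block is violated.

With $b=1$ and all bounds zero, this is blocked lopsided set disjointness. For that problem P\u{a}tra\c{s}cu~\cite[Sections 1.2 and 3]{Pat11} proved the following.

\begin{lemma}[P\u{a}tra\c{s}cu]\label{lem:lsd}
For every $\eta>0$ there is a $\delta>0$ such that, for all sufficiently large $B$, in any protocol for $\Dom(N,B,1)$ with sufficiently small constant error, Alice sends at least $\delta N\lg B$ bits or Bob sends at least $NB^{1-\eta}$ bits.
\end{lemma}

We need a bound that grows with $b$. The proof below uses the direct-sum conditioning of Barak et al.~\cite{BBCR13} and the cut-and-paste lemma of Bar-Yossef et al.~\cite{BJKS04}. That lemma says that, if $\mu_{uv}$ is the distribution of the transcript and public coins on inputs $u,v\in\{0,1\}$, then the Hellinger distance $h$ satisfies $h(\mu_{00},\mu_{11})=h(\mu_{01},\mu_{10})$. The total variation distance satisfies $h^2\le\TV\le\sqrt2\,h$, so
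\begin{equation}\label{eq:cut}
\TV(\mu_{00},\mu_{11})\le\sqrt{2\,\TV(\mu_{01},\mu_{10})}.
\end{equation}

\begin{lemma}\label{lem:dom}
Let $\gamma=10^{-6}$ and $B\ge1/\gamma$. In any protocol for $\Dom(N,B,b)$ with error at most $1/3$, Alice sends more than $\gamma N$ bits or Bob sends more than $\gamma NBb$ bits, in the worst case.
\end{lemma}

\begin{proof}
Suppose neither does. We generate the blocks independently, each as follows. Bob's block $X[1..B]$ is uniform. We choose $(A,J)$ uniformly in $[1..B]\times[1..b]$. Let $Z$ consist of $A$, $J$ and the $J-1$ leading bits of $X[A]$, and let $U$ be the next bit of $X[A]$. Let $V=0$ if $U=1$, and let $V$ be a fresh uniform bit otherwise.

Alice receives $Y=(Z,V)$. Her index is $A$. Her bound consists of the $J-1$ bits in $Z$, then the bit $1-V$, and then 1s. The block would be violated exactly if $U=V=1$, which never happens. The pair $(U,V)$ is independent of $Z$ and takes each of its three values with probability at least $1/4$.

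\medskip\noindent\emph{Choosing one block.}
Let $\Pi$ be the transcript with the public coins, and let $C_q=(X_{<q},Y_{>q})$. Given the coins and one player's input, $\Pi$ is determined by the bits the other player sends. The chain rule and the independence of the blocks therefore give
\begin{align*}
\gamma N&\ge I(\Pi;Y_{1..N}\mid X_{1..N})=\sum_q I(\Pi,X_{>q};Y_q\mid X_q,C_q)\ge\sum_q I(\Pi;Y_q\mid X_q,C_q),\\
\gamma NBb&\ge I(\Pi;X_{1..N}\mid Y_{1..N})=\sum_q I(\Pi,Y_{<q};X_q\mid Y_q,C_q)\ge\sum_q I(\Pi;X_q\mid Y_q,C_q).
\end{align*}
Divide the second line by $Bb$, add it to the first, and fix a block $q$ whose combined term is at most $2\gamma$. Put $\Gamma=(\Pi,C_q)$ and drop the subscript from $X_q$, $Y_q$, $Z_q$, $U_q$ and $V_q$. Since $C_q$ is independent of $(X,Y)$,
\[
I(\Gamma;Y\mid X)\le2\gamma\qquad\text{and}\qquad I(\Gamma;X\mid Y)\le2\gamma Bb.
\]
The pair $(A,J)$ is independent of $X$, and the rest of $Y$ has at most $b$ bits. Hence $I(Y;X)\le b$, and
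\[
I(\Gamma;X)\le I(Y;X)+I(\Gamma;X\mid Y)\le b+2\gamma Bb\le3\gamma Bb.
\]

\noindent\emph{Resampling Alice's input.}
Generate $(Z',U',V')$ from the same $X$ with fresh randomness, and put $Y'=(Z',V')$. The relative entropy of $(\Gamma,X,Y)$ with respect to $(\Gamma,X,Y')$ is $I(\Gamma;Y\mid X)\le2\gamma$. By Pinsker's inequality, the distributions of $(\Gamma,Z,U,V)$ and $(\Gamma,Z',U',V')$ are within total variation distance $\sqrt\gamma$.

The new choice of $(A,J)$ is independent of $(\Gamma,X)$, and the integers $X[a]$ are mutually independent. Writing $X[a]_j$ for the $j$th bit of $X[a]$, we get
\[
I(\Gamma;U'\mid Z')=\frac1{Bb}\sum_{a,j}I(\Gamma;X[a]_j\mid X[a]_{<j})=\frac1{Bb}\sum_a I(\Gamma;X[a])\le\frac{I(\Gamma;X)}{Bb}\le3\gamma.
\]
As $U'$ is independent of $Z'$, and $V'$ is generated from $U'$ alone, the left side equals $I(\Gamma,Z';U',V')$. Let $\mu$ be the distribution of $(\Gamma,Z')$. By Pinsker's inequality again and the triangle inequality, the distribution of $(\Gamma,Z,U,V)$ is within $3\sqrt\gamma$ of the product of $\mu$ and the distribution of $(U,V)$.

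For $(u,v)\ne(1,1)$, let $\mu_{uv}$ be the distribution of $(\Gamma,Z)$ given $(U,V)=(u,v)$. We have shown that $\sum_{u,v}\Pr[U=u,V=v]\,\TV(\mu_{uv},\mu)\le3\sqrt\gamma$. Therefore $\TV(\mu_{01},\mu_{10})\le12\sqrt\gamma$.

\medskip\noindent\emph{Cutting and pasting.}
Consider this protocol, in which Bob has a bit $u$ and Alice a bit $v$. They sample $Z$ and $C_q$ publicly. Alice sets $Y_q=(Z,v)$, and privately samples $Y_r$ given $X_r$ for each $r<q$. Bob privately samples $X_q$ given $Z$ and $U=u$, and $X_r$ given $Y_r$ for each $r>q$. They then run the given protocol.

For $(u,v)\ne(1,1)$, the public view $(\Gamma,Z)$ has distribution $\mu_{uv}$. Call its distribution $\mu_{11}$ in the remaining case. By~\eqref{eq:cut}, $\TV(\mu_{00},\mu_{11})\le(24\sqrt\gamma)^{1/2}<1/3$. However, no block is violated when $u=v=0$, and block $q$ is violated when $u=v=1$. Since the error is at most $1/3$, the distance is at least $1/3$, a contradiction.
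\end{proof}

\subsection{From dominance to strings}\label{sec:strings}

Let $k=1/\tau$ be an integer, and let $c$, $B$ and $b$ be positive integers with
\begin{equation}\label{eq:params}
4cB\le k\le n^{1/3}\qquad\text{and}\qquad(c+1)(b+\lg B)\le L/4.
\end{equation}
Put $R=2^b$, $h=\lfloor k/(4cB)\rfloor$ and $M=h\lfloor n/(2kR)\rfloor$. Then $M=\Theta(n/(cBR))=\Omega(n^{5/12})$. We encode Bob's input to $\Dom(Mc,B,b)$ in a string so that one query checks a \emph{bundle} of $c$ consecutive blocks. As in the reduction from matrix multiplication to range mode by Chan et al.~\cite{CDLMW14}, the middle of each query range contributes equally to all the relevant symbols.

There are $hcB\le k/4$ \emph{real} symbols, divided into $h$ \emph{slots} of $cB$ symbols. The string is made of \emph{segments} of length $kR$, each with two halves of equal length. A segment contains exactly $R$ copies of every real symbol, and we specify only how they are divided between the halves. Any division fits. The other positions hold fillers.

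First come $M/h$ \emph{left} segments. Each holds $h$ bundles, one per slot, and so assigns one of Bob's integers $x_e$ to every real symbol $e$. We put $x_e$ copies of $e$ in the second half.

Then come $h(BR)^c$ \emph{right} segments, one for each slot and each possible input of Alice for a bundle. Such an input gives bounds $y_e$ to $c$ symbols of the slot. For every other real symbol we set $y_e=R-1$, a bound that cannot be exceeded. We put $R-y_e$ copies of $e$ in the first half. By~\eqref{eq:params}, the right segments have total length at most $k^2(BR)^{c+1}\le2n^{11/12}\le n/2$. We pad the end of the string with fillers to length $n$.

The string depends only on Bob's input. To check a bundle, Alice queries the range from the middle of its left segment to the middle of the right segment for its slot and her input. If the second segment is $D$ segments after the first, then the range has length $DkR$, so $\theta=DR$. A real symbol $e$ occurs in it
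\[
x_e+(D-1)R+(R-y_e)=\theta+x_e-y_e
\]
times. We use $k$ filler symbols, putting filler $p\bmod k$ in each free position $p$, so no filler occurs more than $DR=\theta$ times in the range. Thus the range has a $\tau$-majority if and only if the bundle has a violated block.

For minorities we change the divisions. We put $R-x_e$ copies of $e$ in the second half of a left segment, and $y_e+1$ copies in the first half of a right segment. Now $e$ occurs $\theta+1-(x_e-y_e)>0$ times in the range, so it is a $\tau$-minority exactly when $x_e>y_e$. We use a single filler. The real symbols take at most $(k/4)(D+1)R\le DkR/2$ positions, so the filler is a $\tau$-majority. Thus the range has a $\tau$-minority if and only if the bundle has a violated block.

Both strings have fewer than $2k$ distinct symbols.

\begin{lemma}\label{lem:sim}
Suppose~\eqref{eq:params} holds, and a structure with $s$ cells decides in $t$ probes whether a range has a $\tau$-majority, or whether it has a $\tau$-minority. Then $\Dom(Mc,B,b)$ has a protocol, with any prescribed positive constant error, in which Alice sends $O(Mt(\rho+b+\lg(cB)))$ bits and Bob sends $O(Mtw)$ bits.
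\end{lemma}

\begin{proof}
The players need the disjunction of $M$ noisy answers, which they compute by a standard random walk (see~\cite{FRPU94}). Each query has a counter, initially a constant $C_0$. There are $K=\Theta(L)$ phases. In each phase Bob builds the structure with fresh public coins, and every remaining query is run once. Its counter goes up by one on ``yes'' and down by one on ``no'', and the query is dropped when the counter reaches zero. Alice stops and answers ``yes'' if the total number of runs would exceed $C_1M$, for a constant $C_1$. Otherwise she answers ``yes'' if some query remains at the end.

A query whose true answer is ``yes'' is dropped with probability at most $2^{-C_0}$. Any other query is run at most $3C_0$ times in expectation. By Hoeffding's inequality it survives all the phases with probability at most $1/n^2$, for suitable $K$. The error is therefore at most $2^{-C_0}+3C_0/C_1+1/n$, which we can make as small as required.

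The queries of a phase run in parallel, in $t$ rounds. In each round Alice sends the set of cells they want to probe, and Bob returns their contents. There are at most $C_1Mt$ probes in all, so Bob sends $O(Mtw)$ bits. A set of $p$ cells costs Alice $O(L)+p\lg(\mathrm es/p)$ bits, and $p\lg(\mathrm es/p)$ is concave and increasing on $[0,s]$. Over the $Kt$ rounds she therefore sends
\[
O(KtL)+C_1Mt\lg\frac{\mathrm esK}{C_1M}=O\bigl(Mt(\rho+b+\lg(cB))\bigr)
\]
bits.
\end{proof}

\subsection{Query time}

Let $T=\min\{(k^2/L)^{1/3},\,L/\rho^2\}$. We show that $t=\Omega(T)$, for which we may assume $T\ge1$. Choose
\[
b=\bigl\lceil\sqrt{L/T}\,\bigr\rceil,\qquad B=\lceil T/\gamma\rceil,\qquad c=\lfloor\gamma L/(8b)\rfloor.
\]
Then $b\ge\rho\ge\lg L$, $\lg B\le2b$ and $c=\Theta(L/b)$. Conditions~\eqref{eq:params} hold for $k\le n^{1/3}$, because
\[
4cB\le TL/b\le T^{3/2}\sqrt L\le k\qquad\text{and}\qquad(c+1)(b+\lg B)\le3\gamma L/8+3b\le L/4.
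\]
In the protocol of Lemma~\ref{lem:sim}, Alice sends $O(Mtb)$ bits. By Lemma~\ref{lem:dom}, either $tb=\Omega(c)$, which gives $t=\Omega(L/b^2)=\Omega(T)$, or $tw=\Omega(cBb)$, which gives $t=\Omega(B)=\Omega(T)$.

If $k\ge\lg^{2+\epsilon}n$, we can instead choose $b=1$, $B=\lceil L^{1+\epsilon}\rceil$ and $c=\lfloor L/(8\lg(2B))\rfloor$. These also satisfy~\eqref{eq:params}, and Alice now sends $O(Mt\rho)$ bits. Apply Lemma~\ref{lem:lsd} with $\eta=\epsilon/(1+\epsilon)$, so that $B^{1-\eta}\ge L$. Either $t\rho=\Omega(c\lg B)=\Omega(L)$, or $tw=\Omega(cL)$ and hence $t=\Omega(L/\lg L)$. In both cases $t=\Omega(L/\rho)$.

\begin{theorem}\label{thm:lower}
Let $2\le1/\tau\le n^{1/3}$ be an integer. Consider a cell-probe structure with $s\ge n$ cells of $w=\Theta(\lg n)$ bits, for strings of length $n$ over $2/\tau$ symbols. Suppose it decides, with error at most $1/3$, whether a range has a $\tau$-majority. Then its query time is
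\[
\Omega\left(\min\left\{\left(\frac{1/\tau}{\sqrt{\lg n}}\right)^{2/3},\ \frac{\lg n}{\lg^2(sw/n)}\right\}\right).
\]
If $1/\tau\ge\lg^{2+\epsilon}n$ for a constant $\epsilon>0$, its query time is also $\Omega(\lg n/\lg(sw/n))$. The same bounds hold for deciding whether a range has a $\tau$-minority.
\end{theorem}

A structure that reports majorities in $O(1+\occ)$ expected time yields a constant-time decision procedure: run it for a suitable constant time, and answer ``no'' only if it has finished with empty output. So for $1/\tau=\omega(\sqrt{\lg n})$ in the range of the theorem, it needs $n2^{\Omega(\sqrt{\lg n})}$ words.

The theorem also holds for range mode. In our first string, a bundle has a violated block exactly when the mode of its range is a real symbol $e$ with $x_e>y_e$. If Bob appends his integers to the memory, one more probe checks this. The bound of Greve et al.~\cite{GJLT10} thus already holds for alphabets of size $O(\lg^{2+\epsilon}n)$.

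\section{Output-Sensitive Queries on Small Alphabets}\label{sec:small}

Let $g=\lfloor\sqrt{L/\lg L}\rfloor$, and let $T[1..N]$ be a string with $N\le n$ in which $g$ symbols, numbered $1,\dots,g$, are distinguished. Let $P_x[a]$ be the number of occurrences of $a$ in $T[1..x]$. A \emph{threshold query} $(x,y,\theta)$, with $0\le x\le y\le N$ and $0\le\theta\le n$, returns the $g$-bit mask of the symbols $a$ with $P_y[a]-P_x[a]>\theta$.

To find the sign of a sum, one can use residues modulo a random prime to locate its most significant nonzero part; this idea comes from the protocols of Nisan~\cite{Nis93} and Viola~\cite{Vio15}. Packing sections of many prefix counts into a word is familiar from range selection~\cite{BGJS11}. Our difficulty is that different symbols need different sections. We store every combination of sections, together with a fingerprint that detects any error made by the random prime.

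\subsection{Structure}

Let $d=\lfloor L/g\rfloor+1$ and $\Delta=2^d$. Then $gd=O(L)$, $\Delta^g>n$ and $d\ge g\lg L$. In particular, $(2g)^g\le L^{g/2}\le\sqrt\Delta$.

\paragraph{Low bits.}
Let $\beta=\Theta(L^{2/3})$ be a power of 2, and cut $T$ into \emph{chunks} of length $\beta$. We assume for now that \emph{local counts} are available: for any prefix of a chunk, we can get in constant time the packed vector of the frequencies of the $g$ symbols in that prefix.

At every positive multiple $x$ of $\beta^2$ we store the packed vector $P_x\bmod16\Delta$, in $O(L)$ bits. At every positive multiple of $\beta$ we store the frequencies since the last multiple of $\beta^2$, in $O(g\lg L)$ bits. This takes $o(1)$ bits per position. By adding three packed vectors we obtain $P_x\bmod16\Delta$ for any $x$ in constant time.

\paragraph{High bits.}
Let $\mathcal P$ be the set of the first $5L^3$ primes greater than 3; each has $O(\lg L)$ bits. Let $Q$ be a prime with $n^6<Q\le2n^6$, and let $r_1,\dots,r_g\in\mathbb Z_Q$ be coefficients that we fix below. For $v\in[0..n]^g$ and a \emph{scale} $z\ge0$, write $v^{(z)}[a]=\lfloor v[a]/\Delta^z\rfloor$. The \emph{record} of $v$ holds:
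\begin{enumerate}[(a)]
\item the vector $v$, in $O(g)$ words;
\item for each $p\in\mathcal P$, the packed vector whose field $a$ lists $v^{(z)}[a]\bmod p$ for $z=1,\dots,g$;
\item for each $(z_1,\dots,z_g)\in[0..g-1]^g$, the packed vector with fields $v^{(z_a)}[a]\bmod16\Delta$, and the fingerprint $\sum_a r_a\,v^{(z_a+1)}[a]\bmod Q$.
\end{enumerate}
An entry of (b) has $O(g^2\lg L)=O(L)$ bits, and an entry of (c) also has $O(L)$ bits. We index (c) by the packed form of $(z_1,\dots,z_g)$, which needs at most $(2g)^g$ entries. A record thus takes $O(L^3+\sqrt\Delta)=O(\sqrt\Delta)$ words.

We store the record of $P_x$ for every positive multiple $x\le N$ of $\Delta$. This takes $O(N/\sqrt\Delta)$ words, which is again $o(1)$ bits per position. We also store, once for all strings, the record of the constant vector $(x,\dots,x)$ for every multiple $x\in[0..n]$ of $\Delta$. This takes $o(n)$ words and includes the record of $P_0$.

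\subsection{Queries}

Let $x'$, $y'$ and $\theta'$ be $x$, $y$ and $\theta$ rounded down to multiples of $\Delta$. Define
\[
e_{a,0}=P_y[a]-P_x[a]-\theta,\qquad
e_{a,z}=P_{y'}^{(z)}[a]-P_{x'}^{(z)}[a]-\lfloor\theta'/\Delta^z\rfloor\quad(1\le z\le g).
\]
We want the mask of the symbols with $e_{a,0}>0$.

\begin{lemma}\label{lem:scales}
For every $a$ we have $e_{a,g}=0$. For $0\le z<g$:
\begin{enumerate}[(i)]
\item if $|e_{a,z}|\ge3$, then $e_{a,0}$ is nonzero and has the sign of $e_{a,z}$;
\item if $|e_{a,z+1}|\le2$, then $|e_{a,z}|<8\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim holds because $\Delta^g>n$. For $z\ge1$ we have $\lfloor\theta'/\Delta^z\rfloor=\lfloor\theta/\Delta^z\rfloor$. Replacing $x,y$ by $x',y'$ changes $P_y[a]-P_x[a]$ by less than $\Delta$, and the three floors contribute an error in $(-1,2)$. Hence $|e_{a,z}-e_{a,0}/\Delta^z|<3$, which also holds trivially for $z=0$. This gives (i). Under the hypothesis of (ii) it gives $|e_{a,0}|<5\Delta^{z+1}$, and so $|e_{a,z}|<5\Delta+3\le8\Delta$.
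\end{proof}

We can now fix the coefficients. Consider the nonzero vectors $(e_{a,z_a+1}-c_a)_{a=1}^g$, over all queries, all scales $z_a\in[0..g-1]$ and all $c_a\in[-2..2]$. One string gives at most $(n+1)^3(5g)^g\le n^4$ of them. Their entries have absolute value at most $2n+2$, so they remain nonzero modulo $Q$. A uniform $r\in\mathbb Z_Q^g$ is orthogonal to any one of them with probability $1/Q$. Thus, for any collection of at most $n^2$ strings, some $r$ is orthogonal to none of these vectors, and we use that $r$. We tabulate $\sum_a r_ac_a\bmod Q$ for all packed vectors $(c_1,\dots,c_g)$, in $O(8^g)$ words.

A query uses the records of $P_{x'}$, $P_{y'}$ and $(\theta',\dots,\theta')$, as follows.
\begin{enumerate}
\item Draw $p\in\mathcal P$ uniformly. From the entries (b), compute $e_{a,z}\bmod p$ for all $a$ and all $z\ge1$. Let $z_a$ be the largest $z\ge1$ for which $e_{a,z}$ is not congruent to an element of $[-2..2]$, or $0$ if there is none. Then $z_a<g$, and $e_{a,z_a+1}\equiv c_a\pmod p$ for a unique $c_a\in[-2..2]$.
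\item From the fingerprints for $(z_1,\dots,z_g)$, compute $\sum_a r_ae_{a,z_a+1}\bmod Q$. Compare it with $\sum_a r_ac_a\bmod Q$. By the choice of $r$, they are equal if and only if $e_{a,z_a+1}=c_a$ for every $a$.
\item If they are equal, compute $e_{a,z_a}\bmod16\Delta$ for every $a$, from the entries (c) when $z_a\ge1$ and from the low bits when $z_a=0$. By Lemma~\ref{lem:scales}(ii), this residue determines $e_{a,z_a}$. Return the mask of the symbols with $e_{a,z_a}>0$.
\item If they differ, recover each $P_x[a]$ from $P_{x'}[a]$ and $P_x[a]\bmod16\Delta$, using $0\le P_x[a]-P_{x'}[a]<\Delta$. Do the same for $P_y[a]$, and test the symbols one at a time.
\end{enumerate}

Step 3 is correct by definition when $z_a=0$. When $z_a\ge1$, the choice of $z_a$ implies $|e_{a,z_a}|\ge3$, so Lemma~\ref{lem:scales}(i) applies. The answer is therefore correct for every $p$.

Steps 1--3 make $O(1)$ lookups and operations on packed vectors, and step 4 takes $O(g)$ time. We reach step 4 only if $p$ divides a nonzero integer $e_{a,z}-c$, with $1\le a,z\le g$ and $c\in[-2..2]$. There are at most $5g^2$ such integers, and each has at most $\log_5(2n+2)\le L$ divisors in $\mathcal P$. So we reach step 4 with probability at most $5g^2L/(5L^3)\le1/L$, and the expected time is constant.

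\begin{lemma}\label{lem:index}
Given constant-time local counts on $T$, we can answer threshold queries in $O(1)$ expected time with an index of $o(1)$ bits per position of $T$. It also uses $o(n)$ words of tables, which up to $n^2$ strings can share.
\end{lemma}

If $T$ is over $[1..g]$, then a chunk has $o(L)$ bits, and one table lookup gives its local counts. For $\sigma\le g$, the representation of Ferragina and Venturini~\cite{FV07} stores $S$ in $nH+o(n)$ bits and extracts any $O(\log_\sigma n)$ consecutive symbols, and so any chunk, in constant time. The threshold query $(i-1,j,\theta)$ gives the majorities. The minorities are the other symbols returned by $(i-1,j,0)$.

\begin{theorem}\label{thm:small}
Let $S[1..n]$ have entropy $H$ and alphabet size $\sigma\le g=\Theta(\sqrt{\lg n/\lg\lg n})$. There is a representation of $S$ in $nH+o(n)$ bits that, for any range and any $\tau$, reports the $\occ$ $\tau$-majorities in $O(1+\occ)$ expected time, and finds a $\tau$-minority, if there is one, in $O(1)$ expected time.
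\end{theorem}

\section{Output-Sensitive Range Majority on Large Alphabets}\label{sec:large}

Following Durocher et al.~\cite{DHMNS13}, we take the candidates from a precomputed window that contains the query range. We test them $g$ at a time with Lemma~\ref{lem:index}. Mapping the range exactly to the subsequence of every group of candidates would take too much space, so we map it approximately and treat the symbols near its ends separately.

\subsection{Structure}

We store $S$, the lists of Lemma~\ref{lem:test}, and an array of $\sigma$ marks that are all clear between queries. The \emph{windows} of level $\ell$ are the substrings $S[q2^\ell+1..\min\{n,(q+2)2^\ell\}]$ with $0\le q2^\ell<n$. Their total length is at most $2n$. If $m\le2^\ell$, then $S[i..j]$ lies in the window with $q=\lfloor(i-1)/2^\ell\rfloor$. There are $O(n)$ windows over all the levels we use, so we can afford $O(1)$ words of pointers and sizes for each.

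Consider a window of length $W$. Rank its distinct symbols by decreasing frequency in the window, breaking ties in order of first occurrence, and cut this order into groups of $g$ symbols. The last group may be smaller. Let $T_h$ be the subsequence of the window formed by the $h$th group, with its symbols renamed to $1,\dots,g$. Put $N_h=|T_h|$, $N_0=W$ and $u_h=\lceil W/N_{h-1}\rceil$. Note that $N_h\le N_{h-1}$. We store the following components.
\begin{enumerate}
\item Each $T_h$, packed, with the index of Lemma~\ref{lem:index}. This takes $O(W\lg g)$ bits.
\item For each $h$, the number of occurrences of symbols of group $h$ in each prefix of the window whose length is a multiple of $u_h$. This is a monotone sequence of at most $N_{h-1}+1$ integers in $[0..N_h]$, so all the groups together take $O(W)$ bits.
\item For each $\theta\in[0..W]$, the number of symbols with frequency greater than $\theta$. This monotone sequence takes $O(W)$ bits.
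\item A map from ranks to symbols. The at most $W/L$ symbols of frequency at least $L$ are listed explicitly, in $O(W)$ bits. For a symbol with frequency $f<L$ and first occurrence at position $p$ of the window, we store $(L-f)W+p-1$. These values increase with the rank and are less than $LW$, so they take $O(W\lg L)$ bits. From such a value we recover $p$ and read the symbol from $S$.
\end{enumerate}
Two more monotone sequences give the prefix sums of the $N_h$ and the offsets of the groups' data. One level thus takes $O(n\lg\lg n)$ bits. There are $O(n\lg n)$ strings $T_h$ in all, so they can share the tables of Lemma~\ref{lem:index}.

\subsection{Queries}\label{sec:queries}

Take a stored level $\ell$ with $2^\ell\ge m$ and the window containing the range, and number positions from the start of that window. Since $\theta+1>\tau m$,
\begin{equation}\label{eq:u}
u:=\left\lceil\frac{W}{g(\theta+1)}\right\rceil\le1+\frac{2^{\ell+1}}{m}\cdot\frac1{\tau g}.
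\end{equation}
Call a symbol \emph{heavy} if its frequency in the window exceeds $\theta$, and a group \emph{active} if it has a heavy symbol. Every majority is heavy. There are at most $W/(\theta+1)$ heavy symbols, so at most the first $u$ groups are active, and component 3 tells us how many.

Every active group has $u_h\le u$. Indeed $u_1=1$, and if $h\ge2$ is active then all $g$ symbols of group $h-1$ are heavy, so $N_{h-1}\ge g(\theta+1)$.

The \emph{fringe} consists of the first $u$ and the last $u$ positions of the range, or the whole range if $m\le2u$. We scan its left part forwards and its right part backwards. Whenever we meet an unmarked symbol, we are at its leftmost or rightmost occurrence in the range. We mark it, test it with Lemma~\ref{lem:test}, and report it if it is a majority. If $m\le2u$, there is nothing more to find.

Otherwise we process each active group $h$. Let $x$ be the smallest multiple of $u_h$ with $x\ge i-1$, and let $y$ be the largest with $y\le j$. As $u_h\le u$, we have $x<y$, and all the positions of $[i..j]$ outside $[x+1..y]$ are in the fringe. Component 2 maps $x$ and $y$ to positions in $T_h$, where we make a threshold query with $\theta$. We translate the returned symbols with component 4 and report those that are unmarked. At the end of every query we scan the fringe again to clear the marks.

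An unmarked symbol has the same frequency in $[x+1..y]$ as in $[i..j]$, so every majority is reported exactly once. Every symbol returned by a threshold query is a majority, because $[x+1..y]\subseteq[i..j]$. The expected time is therefore $O(u+\occ)$.

If we store all levels $0\le\ell\le L$, we can choose $2^\ell<2m$, and~\eqref{eq:u} gives $u=O(1+1/(\tau g))$.

\begin{theorem}\label{thm:large}
A string $S[1..n]$ has a representation in $O(n\lg\lg n)$ words that, for any range and any $\tau$, reports the $\occ$ $\tau$-majorities in expected time $O\bigl(1+\occ+(1/\tau)\sqrt{\lg\lg n/\lg n}\,\bigr)$.
\end{theorem}

\subsection{Linear space}\label{sec:linear}

Fix a constant $\epsilon>0$. We keep the levels that are multiples of $\lceil(\epsilon/2)\lg L\rceil$, up to the first with $2^\ell\ge n$, and also those with $2^\ell<\beta$. These are $O(L/\lg L)$ levels, so they take $O(n)$ words. Every range now has a stored level with $m\le2^\ell=O(mL^{\epsilon/2})$. By~\eqref{eq:u},
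\[
u=O\bigl(1+L^{\epsilon/2}/(\tau g)\bigr)=O\bigl(1+(1/\tau)/L^{1/2-\epsilon}\bigr).
\]

To retain $O(1+\occ)$ time for all $1/\tau\le cg$, where $c$ is any positive integer constant, we add a \emph{light} structure for every level with $\lg\beta\le\ell\le L$. For each window we list its $4cg$ most frequent symbols explicitly, or all its symbols if there are fewer. There are $O(n/\beta)$ such windows, so the lists take $o(n)$ words. We divide each list into at most $4c$ groups of at most $g$ symbols. For each group we build the index of Lemma~\ref{lem:index} on the window itself, with the symbols of that group distinguished.

We must provide local counts without storing a renamed copy of each window. The windows start at chunk boundaries of $S$, because $\beta$ divides $2^\ell$. Once for the whole string, we store the \emph{pattern} of each chunk, obtained by replacing every symbol with the offset in $[1..\beta]$ of its first occurrence in the chunk. This takes $O(n\lg L)$ bits. For each window, each of its chunks and each listed symbol, we store that symbol's offset, or 0 if it is absent from the chunk. This takes $O(g\lg L/\beta)=o(1)$ bits per position and level.

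The local count of a symbol is a function of its offset, the pattern and the prefix length. The last two have $o(L)$ bits together, so one operation on a packed vector gives the local counts of a whole group. All the light structures fit in $O(n)$ words.

Given a query with $1/\tau\le cg$, take the smallest $\ell$ with $2^\ell\ge m$. If $2^\ell<\beta$, that level is stored in full and $u=O(1)$. Otherwise the window has length $W<4m$, so it has fewer than $4/\tau\le4cg$ heavy symbols, all of them listed. At most $4c$ threshold queries on the range itself then return exactly the majorities.

\begin{theorem}\label{thm:linear}
For any constant $\epsilon>0$, a string $S[1..n]$ has a representation in $O(n)$ words that, for any range and any $\tau$, reports the $\occ$ $\tau$-majorities in expected time $O(1+\occ+(1/\tau)/\lg^{1/2-\epsilon}n)$. For $1/\tau=O(\sqrt{\lg n/\lg\lg n})$, the expected time is $O(1+\occ)$.
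\end{theorem}

\section{Range Minority on Large Alphabets}\label{sec:min}

A minority need not be heavy, and we have no time to list the majorities while looking for one. To handle the first point, we add a range-minimum encoding to every window, full or light. It is built on the array that gives, for each position, the frequency in the window of the symbol there. These encodings take $O(n)$ bits per level, and so $O(n)$ words in all.

We choose the window as for a majority query, and find the leftmost minimum in the range. All occurrences of a symbol have the same array value, so this position is the leftmost occurrence of its symbol in the range. We test that symbol with Lemma~\ref{lem:test} and return it if it is a minority. If it is a majority, then it is heavy, and by minimality every symbol of the range is heavy. In the latter case we continue as follows.

In a light structure, every symbol of the range is now listed. For each group we make threshold queries with thresholds $0$ and $\theta$. The minorities are exactly the symbols in the first mask and not in the second.

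In a full structure, every symbol of the range is now in an active group. We mark and test the fringe symbols as in Section~\ref{sec:queries}, and return one if it is a minority. If none is and $m\le2u$, there is no minority. Otherwise, for each active group, we make threshold queries with $0$ and $\theta$ on $[x+1..y]$. We go through the symbols in the first mask and not in the second, and return the first one that is unmarked.

The marked symbols are all majorities, and each unmarked symbol has the same frequency in $[x+1..y]$ as in $[i..j]$. So we return a minority if and only if there is one. We skip at most $2u$ marked symbols in total, since each belongs to only one group. The expected time is $O(u)$.

\begin{theorem}\label{thm:min}
For any constant $\epsilon>0$, a string $S[1..n]$ has a representation in $O(n)$ words that, for any range and any $\tau$, finds a $\tau$-minority or determines that there is none in expected time $O(1+(1/\tau)/\lg^{1/2-\epsilon}n)$. For $1/\tau=O(\sqrt{\lg n/\lg\lg n})$, the expected time is $O(1)$. With $O(n\lg\lg n)$ words, the expected time is $O\bigl(1+(1/\tau)\sqrt{\lg\lg n/\lg n}\,\bigr)$ for every $\tau$.
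\end{theorem}

By running the queries of Belazzougui et al.~\cite{BGMNN} in parallel with ours and keeping the first complete answer, we also retain $O(1/\tau)$ worst-case time in Theorems~\ref{thm:large}--\ref{thm:min}.

\section{Conclusions}\label{sec:conclusions}

In linear space, output-sensitive range majority and constant-time range minority are possible in expectation for $1/\tau=O(\sqrt{\lg n/\lg\lg n})$. They are impossible once $1/\tau=\omega(\sqrt{\lg n})$, up to $n^{1/3}$, whether or not $\tau$ is fixed. This locates the threshold, but it does not determine the query time for every $\tau$. The following questions remain open.
\begin{itemize}
\item Is constant time possible at $1/\tau=\Theta(\sqrt{\lg n})$ itself?
\item For $1/\tau=\lambda\sqrt{\lg n}$ with $1\le\lambda\le\lg^{3/2-\epsilon}n$, our bounds for near-linear space are $\Omega(\lambda^{2/3})$ and $O(\lambda\sqrt{\lg\lg n})$, apart from the output size. What is the right power of $\lambda$?
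\item Our queries use randomness only to guess the scales $z_a$. Can the same times be guaranteed in the worst case?
\item Can Theorems~\ref{thm:linear} and~\ref{thm:min} be achieved in entropy-bounded space, as Theorem~\ref{thm:small} is?
\end{itemize}

\end{document}
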